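\documentclass[twoside,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cof}{\mathbf{C}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pro}{Pro}
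\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Coalgebras and an unstable Riemann--Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a perfect $\F$-algebra. An \'etale sheaf of spaces on $\Spec R$ has a chain coalgebra, which is an $E_\infty$-coalgebra in the derived category of $R$. We prove that this coalgebra determines the $p$-completion of the sheaf, and that the chains functor is fully faithful on $p$-complete sheaves. We determine its image in the discrete and in the simply connected case. Thus the \'etale topos of $R$ and its simply connected $p$-adic homotopy theory are both equivalent to explicit categories of $R$-coalgebras. This is an unstable form of the mod $p$ Riemann--Hilbert correspondence, and it extends the Bachmann--Burklund theorem from algebraically closed fields to all perfect rings. For a sheaf of $\F$-algebras on a site where Postnikov towers converge, we show that the analogous embedding theorem holds exactly when the Artin--Schreier sequence is exact.
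\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p$ be a prime and $R$ a perfect commutative $\F$-algebra. Let $\X$ denote the $\infty$-category of hypercomplete \'etale sheaves of spaces on $\Spec R$. This is the homotopy theory of simplicial presheaves on the small \'etale site with the local weak equivalences. Let $\Coalg_R$ denote the $\infty$-category of $E_\infty$-coalgebras in the derived $\infty$-category $D(R)$. Our aim is to describe the $p$-adic part of $\X$ in terms of $\Coalg_R$.

The comparison functor comes from the Riemann--Hilbert correspondence of Bhatt and Lurie \cite{BL}. This assigns to an \'etale sheaf $A$ of $\F$-vector spaces an $R$-module $\RH(A)$ with a Frobenius-semilinear automorphism. It is exact and compatible with tensor products. We forget the automorphism and define
\[
R\{-\}\colon \X\to\Coalg_R,\qquad R\{X\}=\RH(\F\{X\}),
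\]
where $\F\{X\}$ is the sheaf of $\F$-chains of $X$, with the comultiplication induced by the diagonal. For a constant sheaf this is the usual coalgebra of $R$-chains. For a finite \'etale $R$-algebra it is the dual coalgebra. For the open subscheme $\Spec R[1/t]$ it is the idempotent ideal $(t^{1/p^\infty})$.

As in Bousfield--Kan \cite{BK}, the \emph{$p$-completion} of a sheaf $Y$ is the totalization
\[
Y^\wedge_p=\Tot\,(\Omega^\infty\F\{-\})^{\bullet+1}(Y),
\]
and $Y$ is \emph{$p$-complete} if $Y\to Y^\wedge_p$ is an equivalence.

\begin{theoremA}
Let $R$ be a perfect $\F$-algebra. For all $X,Y\in\X$ there is a natural equivalence
\[
\Map_{\Coalg_R}(R\{X\},R\{Y\})\simeq\Map_{\X}(X,Y^\wedge_p).
\]
In particular, $R\{-\}$ is fully faithful on $p$-complete sheaves.
\end{theoremA}

There are no finiteness, connectivity or nilpotence assumptions here, and no further assumption on $R$.

The Frobenius that was forgotten can be recovered from the comultiplication, and this leads to a description of the image. Let $\varphi$ be the Frobenius of $R$. The $p$-fold comultiplication of a connective coalgebra $E$ induces operators $V_n\colon\pi_nE\to\varphi^*\pi_nE$. We call $E$ \emph{algebraic} if each $V_n$ is bijective and each $x\in\pi_nE$ satisfies an equation
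\begin{equation}\label{eq:algebraic}
F^mx+a_1F^{m-1}x+\dots+a_mx=0,\qquad a_i\in R,
\end{equation}
where $F$ is the semilinear map corresponding to $V_n^{-1}$. If $R$ has infinite weak dimension, a condition on the modules $\pi_nE$ is needed to define $V_n$, and it is part of the definition (see Definition \ref{def:algebraic}). We call $E$ \emph{simply connected} if it is connective, its counit is an isomorphism on $\pi_0$, and $\pi_1E=0$. A sheaf $Y$ is \emph{homologically simply connected} if $\F\{Y\}$ has these properties. It is \emph{$\F$-local} if it is local for the maps that induce isomorphisms on mod $p$ homology sheaves.

\begin{theoremB}
Let $R$ be a perfect $\F$-algebra. The functor $R\{-\}$ restricts to equivalences
\begin{itemize}
\item[(i)] from \'etale sheaves of sets on $\Spec R$ to algebraic $R$-coalgebras concentrated in degree $0$;
\item[(ii)] from $\F$-local, homologically simply connected \'etale sheaves of spaces to simply connected algebraic $E_\infty$-coalgebras over $R$.
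\end{itemize}
For every homologically simply connected sheaf $Y$, the map $Y\to Y^\wedge_p$ is the $\F$-localization.
\end{theoremB}

The use of coalgebras as models for $p$-adic homotopy types goes back to Goerss \cite{G}. He proved that the simplicial chains over an algebraically closed field embed the corresponding local homotopy theory of spaces in that of simplicial cocommutative coalgebras. Over a perfect field, he showed that the Galois group enters through homotopy fixed points. Raptis \cite{Ra} extended these results to simplicial presheaves, with coefficients in a presheaf of algebraically closed fields or in a constant perfect field. He noted that no extension to general rings was known, and that general presheaves of fields are obstructed by the lack of a functorial algebraic closure. Later work on strict coalgebras treats motivic spaces \cite{Gu}, fundamental groups \cite{RR}, and a restricted class of flat coalgebras over principal ideal domains \cite{St}.

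On the homotopy coherent side, the basic result is Mandell's theorem on $E_\infty$-cochains \cite{Ma}. Burklund and Subramanian \cite{BuS} give a version for coefficient rings whose reduction mod $p$ is an algebraically closed field. The work closest to ours is that of Bachmann and Burklund \cite{BB}. For a separably closed field of characteristic $p$, they prove that the $E_\infty$-chains are fully faithful on nilpotent $p$-complete spaces, and they identify the image of the simply connected ones.

Theorems A and B show what happens over a perfect ring: the role of the Galois group is taken by the whole \'etale topos. They also extend the mod $p$ Riemann--Hilbert correspondence \cite{Ka,EK,BP,BL} from sheaves of vector spaces to sheaves of homotopy types. The last assertion of Theorem B is a by-product. Completions of nilpotent sheaves are studied in general in \cite{Mat,BEM}.

The same method applies in the setting of \cite{Ra}, where the coalgebras are themselves sheaves. Here it gives a necessary and sufficient condition, and algebraic closures play no role.

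\begin{theoremC}
Let $\cR$ be a sheaf of commutative $\F$-algebras on a small site on which Postnikov towers of complexes of $\F$-sheaves converge. The following are equivalent.
\begin{itemize}
\item[(a)] The sequence of sheaves $0\to\F\to\cR\xrightarrow{1-\varphi}\cR\to0$ is exact.
\item[(b)] For all hypercomplete sheaves of spaces $X$ and $Y$, with $Y$ $p$-complete, the map
\[
\Map(X,Y)\to\Map_{\Coalg_\cR}(\cR\{X\},\cR\{Y\})
\]
is an equivalence.
\end{itemize}
If they hold, then $\Map_{\Coalg_\cR}(\cR\{X\},\cR\{Y\})\simeq\Map(X,Y^\wedge_p)$ for all $X$ and $Y$.
\end{theoremC}

All our coalgebras are homotopy coherent. We make no claims about strict simplicial coalgebras, which in \cite{G,Ra} recover the homology localization rather than the completion.

Following \cite{Ma,BB}, the proofs rest on an Artin--Schreier presentation of the chains of an Eilenberg--MacLane object. The use of pro-objects and polynomial functors in establishing it is due to Bachmann and Burklund. Their presentation is functorial in a basis of the coefficient vector space, so it does not apply directly to a sheaf of vector spaces. We construct it for injective presheaves and reach all other sheaves by resolutions. For Theorem B we build a tower of sheaves from the coalgebra. We then prove that its limit has the expected homology, using that affine $\F$-schemes have $p$-cohomological dimension at most one.

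\medskip
\noindent\textit{Organization of the paper.} Section \ref{sec:prelim} collects facts about coalgebras and pro-objects. Section \ref{sec:RH} reviews the Riemann--Hilbert correspondence and defines the operators $V_n$. Section \ref{sec:AS} computes coalgebra maps into the chains of Eilenberg--MacLane objects. Theorems A, B and C are proved in sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Preliminaries on coalgebras and pro-objects}\label{sec:prelim}

\subsection{}\label{sub:setting}
We use homological indexing. An object is \emph{$m$-connective} if $\pi_j$ vanishes for $j<m$. We write $\Map$ for mapping spaces and $\map$ for mapping spectra. A \emph{coalgebra} in a symmetric monoidal $\infty$-category is a commutative algebra in the opposite category. Colimits of coalgebras are computed on underlying objects, and finite products are tensor products.

Let $\C$ be a small site and $\X$ the $\infty$-category of hypercomplete sheaves of spaces on $\C$. Let $D(\X)$ be the derived $\infty$-category of sheaves of $\F$-vector spaces, and $D^-(\X)$ the subcategory of objects that are $m$-connective for some $m\in\Z$. There is an adjunction $\F\{-\}\colon\X\rightleftarrows D(\X)\colon\Omega^\infty$, and we put $H_j(X)=\pi_j\F\{X\}$. We assume throughout that every object of $D(\X)$ is the limit of its Postnikov tower. This holds, for example, if the objects of $\C$ have uniformly bounded $\F$-cohomological dimension.

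Two situations will be treated together. In each there is a colimit preserving, t-exact, symmetric monoidal functor $f\colon D(\X)\to D(\Lambda)$, and Postnikov towers converge in $D(\Lambda)$.
\begin{itemize}
\item[(I)] $\Lambda=R$ is a perfect $\F$-algebra, $\C$ is the site of affine \'etale $R$-schemes, and $f=\RH$ (see section \ref{sec:RH}).
\item[(II)] $\Lambda=\cR$ is a sheaf of commutative $\F$-algebras, $D(\Lambda)$ is the derived $\infty$-category of $\cR$-modules, and $f=-\otimes\cR$.
\end{itemize}
Let $\Coalg_\Lambda$ be the $\infty$-category of coalgebras in $D(\Lambda)$, and put $\Lambda\{X\}=f(\F\{X\})$. The functor $\Lambda\{-\}\colon\X\to\Coalg_\Lambda$ preserves colimits and finite products. Its right adjoint is given by
\[
\rho(E)(U)=\Map_{\Coalg_\Lambda}(\Lambda\{U\},E),\qquad U\in\C.
\]
We say that $Y\in\X$ is \emph{recovered} if the unit $Y\to\rho\Lambda\{Y\}$ is an equivalence. Finite products of recovered objects are recovered.

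\subsection{}
Let $\mathcal D$ be a stable symmetric monoidal $\infty$-category with exact tensor product. We form $\Pro\mathcal D$ in a larger universe. Its opposite is presentably symmetric monoidal, so the following facts are dual to standard facts about commutative algebras \cite[\S\S3.1--3.2]{HA}; see also \cite[\S5]{BB}.

The forgetful functor from coalgebras in $\Pro\mathcal D$ is comonadic and preserves limits of towers and of cosimplicial objects. Its right adjoint is
\[
\cof(M)=\prod_{m\ge0}(M^{\otimes m})^{h\Sigma_m},
\]
with the limits formed in $\Pro\mathcal D$. An exact symmetric monoidal functor induces a functor on pro-objects which preserves limits, the functor $\cof$, and limits of coalgebras. The coalgebras in $\mathcal D$ form a full subcategory of those in $\Pro\mathcal D$.

A t-structure on $\mathcal D$ gives functors $\pi_j\colon\Pro\mathcal D\to\Pro\mathcal D^\heartsuit$. A map is a \emph{$\pi_*$-isomorphism} if it is inverted by every $\pi_j$. The functors $\pi_j$ preserve cofiltered limits and take fibre sequences to long exact sequences. Hence $\pi_*$-isomorphisms are closed under limits.

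\begin{lemma}\label{lem:pro}
Let $g\colon E\to E'$ be a map in $\Pro D(\Lambda)$ and let $C\in D(\Lambda)$ be connective.
\begin{itemize}
\item[(a)] If $g$ is a $\pi_*$-isomorphism, then $\Map(C,E)\to\Map(C,E')$ is an equivalence.
\item[(b)] Suppose that $C$ is a coalgebra and that $g$ is a map of coalgebras whose tensor powers are all $\pi_*$-isomorphisms. Then $g$ induces an equivalence on spaces of coalgebra maps from $C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $N=\{N_\alpha\}$ be the cofibre of $g$. Since Postnikov towers converge,
\[
\Map(C,N)\simeq\lim_m\lim_\alpha\Map(C,\tau_{[0,m]}N_\alpha).
\]
The pro-object $\{\tau_{[0,m]}N_\alpha\}$ is a finite extension of the pro-objects $\{(\pi_jN_\alpha)[j]\}$, so it is zero. Thus $\Map(C,N)$ is contractible, and (a) follows.

(b) The map $\cof(g)^{\otimes m}\simeq\cof(g^{\oplus m})$ is a limit of finite sums of tensor powers of $g$. So all tensor powers of $\cof(g)$ are $\pi_*$-isomorphisms. By induction, $\cof^j(g)$ is a $\pi_*$-isomorphism for every $j$. By comonadicity, the space of coalgebra maps from $C$ to $E$ is naturally $\Tot\Map(C,\cof^\bullet E)$. Now apply (a).
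\end{proof}

\begin{lemma}\label{lem:tensor}
The $\pi_*$-isomorphisms in $\Pro D^-(\X)$ are closed under tensor products. So are the $\pi_*$-isomorphisms between towers of connective objects of $D(\Lambda)$.
\end{lemma}
\begin{proof}
Let $N=\{N_\alpha\}\in\Pro D^-(\X)$ have $\pi_*N=0$. It suffices to show that $\pi_*(N\otimes M)=0$ for $M\in D^-(\X)$. We have
\[
\pi_j(N_\alpha\otimes M)=\bigoplus_{a+b=j}\pi_aN_\alpha\otimes\pi_bM.
\]
For fixed $\alpha$ and $j$ only finitely many summands are nonzero, so some transition map into this sheaf vanishes. For the second statement, let $N$ and $M$ be towers of connective objects with $\pi_*N=0$. Then $\tau_{\le j}N=0$, and $\tau_{\le j}(N\otimes M)\simeq\tau_{\le j}(\tau_{\le j}N\otimes M)=0$.
\end{proof}

Let $Y\to Y_i$ be a cone on a tower or on a cosimplicial object in $\X$. We call it a \emph{homological limit} if $\F\{Y\}\to\lim_i\F\{Y_i\}$ is a $\pi_*$-isomorphism, where the limit is formed in $\Pro D^-(\X)$. For a tower, this says that $H_j(Y)\to\{H_j(Y_i)\}$ is a pro-isomorphism for all $j$. A cosimplicial cone that becomes split after applying $\F\{-\}$ is a homological limit. Since $f$ is t-exact, the two lemmas give the following.

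\begin{corollary}\label{cor:limit}
If $Y\to Y_i$ is a homological limit and $C\in\Coalg_\Lambda$ is connective, then
\[
\Map_{\Coalg_\Lambda}(C,\Lambda\{Y\})\simeq\lim_i\Map_{\Coalg_\Lambda}(C,\Lambda\{Y_i\}).
\]
In particular, $\rho\Lambda\{Y\}\simeq\lim_i\rho\Lambda\{Y_i\}$. \qed
\end{corollary}

\begin{lemma}\label{lem:EM}
Let $Z\to Y\to B$ be a fibre sequence in $\X$, with $B$ pointed and simply connected. Then $\F\{Z\}\to\Tot_r\F\{Y\times B^\bullet\}$ is an isomorphism on $\pi_j$ for $j<r$. Consequently $\Lambda\{Z\}$ is the fibre of $\Lambda\{Y\}\to\Lambda\{B\}$ among connective coalgebras, and $Z$ is recovered if $Y$ and $B$ are.
\end{lemma}
\begin{proof}
The fibre sequence is the sheafification of one whose base is sectionwise simply connected. So the first claim reduces to spaces. There it is the Eilenberg--Moore theorem \cite{Dw}, together with the fact that the fibre of $\Tot_r\to\Tot_{r-1}$ is $r$-connective. The rest follows from Corollary \ref{cor:limit}, because the totalization of $\Lambda\{Y\}\otimes\Lambda\{B\}^{\otimes\bullet}$ in coalgebras computes the fibre.
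\end{proof}

\subsection{}\label{sub:tate}
For $M$ in $D(\X)$ or $D(\Lambda)$, let $T(M)=(M^{\otimes p})^{tC_p}$ be the Tate construction. The functor $T$ is exact \cite[Proposition 2.2.3]{DAG}. The equivalence $T(M)[n]\simeq T(M[n])$ is induced by the equivariant map
\begin{equation}\label{eq:diag}
M^{\otimes p}[n]\to(M[n])^{\otimes p}
\end{equation}
coming from the diagonal of $S^n$. For a coalgebra $E$, the $p$-fold comultiplication gives natural maps
\[
\Delta_p\colon E\to(E^{\otimes p})^{hC_p},\qquad\delta\colon E\to T(E).
\]

For a vector space $A$ over $\F$, a basis shows that $a\otimes c\mapsto a^{\otimes p}\cup c$ is an isomorphism
\begin{equation}\label{eq:tate}
A\otimes\hat H^*(C_p;\F)\cong\hat H^*(C_p;A^{\otimes p}).
\end{equation}
It is natural, so it holds for presheaves and sheaves too. We write
\[
v_A\colon(A^{\otimes p})^{C_p}\to\hat H^0(C_p;A^{\otimes p})\cong A
\]
for the resulting surjection. It sends $a^{\otimes p}$ to $a$.

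\section{A review of the Riemann--Hilbert correspondence}\label{sec:RH}

\subsection{}
In this section $R$ is perfect, so $\varphi^*=R\otimes_{\varphi,R}-$ is an exact functor. A \emph{Frobenius module} is an $R$-module $M$ with a linear map $\phi_M\colon\varphi^*M\to M$, or equivalently a semilinear map $F\colon M\to M$. These are the modules over the twisted polynomial ring $R[F]$. A Frobenius module is \emph{algebraic} if $\phi_M$ is bijective and every element satisfies an equation \eqref{eq:algebraic}. Its sheaf of solutions is $\Sol(M)(\Spec R')=(M\otimes_RR')^{F=1}$.

\begin{theorem}[{Bhatt--Lurie \cite[Theorem 1.0.2 and \S\S8, 12]{BL}}]\label{thm:BL}
\leavevmode
\begin{itemize}
\item[(a)] The functor $\Sol$ is an equivalence from algebraic Frobenius modules to \'etale sheaves of $\F$-vector spaces. Algebraic modules are closed under kernels, cokernels, extensions and sums. So the inverse $\RH$ is exact and preserves sums as a functor to $R$-modules.
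\item[(b)] If $M$ and $N$ are algebraic, then $\Tor^R_i(M,N)=0$ for $i>0$, the module $M\otimes_RN$ is algebraic, and $\Sol(M)\otimes\Sol(N)\to\Sol(M\otimes_RN)$ is an isomorphism.
\item[(c)] For all sheaves $A$ and $B$, the map $\Ext^i(B,A)\to\Ext^i_{R[F]}(\RH B,\RH A)$ is an isomorphism.
\end{itemize}
\end{theorem}

Put $C=\RH(B)$ and $M=\RH(A)$. The ring $R[F]$ is free as a right $R$-module, and there is an exact sequence
\[
0\to R[F]\otimes_R\varphi^*C\to R[F]\otimes_RC\to C\to0.
\]
So (c) gives a natural long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\Ext^i(B,A)\to\Ext^i_R(C,M)\xrightarrow{1-\Phi}\Ext^i_R(C,M)\to\Ext^{i+1}(B,A)\to\cdots
\end{equation}
with $\Phi(g)=\phi_M\circ\varphi^*g\circ\phi_C^{-1}$. Taking $B=\F$ shows that $H^i(\Spec R,A)=0$ for $i\ge2$. \'Etale $R$-algebras are perfect, and cohomology commutes with filtered colimits. Therefore
\begin{equation}\label{eq:cd}
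H^i(U,A)=0\quad\text{for $i\ge2$, $U\in\C$ and every $p$-power torsion sheaf $A$.}
\end{equation}
In particular, Postnikov towers converge in $D(\X)$.

Apply $\RH$ termwise to chain complexes and then pass to $D(R)$. This is a lax symmetric monoidal functor \cite[Theorem A.7]{NS} which inverts quasi-isomorphisms. It therefore induces a lax symmetric monoidal functor $\RH\colon D(\X)\to D(R)$, which is t-exact, conservative and preserves colimits. By (b) its monoidal structure maps are equivalences on objects of the heart, and hence on all objects. This is the functor $f$ of situation (I).

\subsection{}
We now define the operators $V_n$. Over a field they are the coalgebra Frobenius of \cite[\S3]{BB}.

Let $M\in D(R)$ and $x\in\pi_jM$. Then $x$ induces $T(x)\colon T(R)[j]\to T(M)$, which can be evaluated on $\hat H^*(C_p;\F)\subset\pi_{-*}T(R)$. The result is additive in $x$ because $T$ is exact, and $T(rx)=r^pT(x)$ for $r\in R$. We obtain $R$-linear maps
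\[
\sigma\colon\bigoplus_j\varphi^*\pi_jM\otimes\hat H^{j-n}(C_p;\F)\to\pi_nT(M).
\]
They are natural in $M$ and compatible with shifts. We call $M$ \emph{tame} if $\sigma$ is an isomorphism for all $n$.

Both sides are homological functors of $M$, so the tame objects form a thick subcategory. Flat modules are tame, since they are filtered colimits of finite free modules and Tate cohomology of $C_p$ commutes with filtered colimits. Thus every module is tame if $R$ has finite weak dimension. This includes the perfection of a finitely generated algebra over a perfect field \cite[\S11]{BS}.

\begin{lemma}\label{lem:tame}
Let $A$ be a sheaf and $M=\RH(A)$. Then $M$ is tame, and the composite
\[
\varphi^*M\xrightarrow{\sigma}\pi_0T(M)\cong\RH\hat H^0(C_p;A^{\otimes p})\cong M
\]
is $\phi_M$.
\end{lemma}
\begin{proof}
The derived tensor power $M^{\otimes p}=\RH(A^{\otimes p})$ is discrete, so $\pi_{-*}T(M)=\RH\hat H^*(C_p;A^{\otimes p})$. In degree $0$ we have $\sigma(r\otimes x)=rx^{\otimes p}$. Hence the composite is a map of Frobenius modules. So is the isomorphism $\phi_M$. These two maps of algebraic modules can be compared on solutions. The solutions of $\varphi^*M$ are the local sections $1\otimes a$ with $a$ in $A$, and both maps send $1\otimes a$ to $a$. So they agree, and $\sigma$ is bijective in degree $0$. The other degrees follow from \eqref{eq:tate}.
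\end{proof}

Let $Q\in D(R)$ be connective with tame homotopy modules, and let $\delta\colon Q\to T(Q)$ be any map. The truncations of $Q$ are tame. For $m\ge n$ define
\[
V_n\colon\pi_nQ\xrightarrow{\delta}\pi_nT(Q)\to\pi_nT(\tau_{\le m}Q)\to\varphi^*\pi_nQ,
\]
where the last map is $\sigma^{-1}$ followed by the projection to the summand $j=n$. This does not depend on $m$. It is natural in the pair $(Q,\delta)$ and compatible with shifts. So it commutes with the maps in the long exact sequence of a cofibre sequence of such pairs.

\begin{definition}\label{def:algebraic}
A coalgebra $E\in\Coalg_R$ is \emph{algebraic} if it is connective and, for every $n$, the module $\pi_nE$ is tame, $V_n$ is bijective, and $(\pi_nE,V_n^{-1})$ is an algebraic Frobenius module.
\end{definition}

\section{The chains of Eilenberg--MacLane objects}\label{sec:AS}

\subsection{}
In this subsection $\C$ has the trivial topology and $\mathcal P=D^-(\X)$. Fix $n\ge1$ and an injective presheaf $A$ of $\F$-vector spaces. For $N\in\Pro\mathcal P$, homotopy classes of maps $N\to A[n]$ are the same as homomorphisms $\pi_nN\to A$.

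The homotopy fixed points $(A[n]^{\otimes p})^{hC_p}$, formed in $\Pro\mathcal P$, are the tower of limits over the finite skeleta of $BC_p$. Their $\pi_n$ is constant and agrees with that of the ordinary homotopy fixed points. The homotopy orbits are $pn$-connective and $pn>n$, so this presheaf is $\pi_nT(A[n])\cong\pi_0T(A)\cong A$. Let
\[
\lambda\colon(A[n]^{\otimes p})^{hC_p}\to A[n]
\]
be the map inducing this isomorphism. It is characterized up to homotopy by the following property: its composite with the map from $(A^{\otimes p})^{C_p}[n]$ given by \eqref{eq:diag} is $v_A[n]$.

For a coalgebra $E$ in $\Pro\mathcal P$ and a map $g\colon E\to A[n]$, put
\[
\Theta(g)=\lambda\circ(g^{\otimes p})^{hC_p}\circ\Delta_p .
\]
The natural operation $g\mapsto g-\Theta(g)$ is represented by an endomorphism of $\cof(A[n])$. This endomorphism preserves the base point given by $g=0$. Let $P(A)$ be its fibre in coalgebras.

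Let $K=K(A,n)$, with fundamental class $\iota\colon\F\{K\}\to A[n]$. Since the reduced chains of $K$ are $n$-connective, the space of pointed maps $\F\{K\}\to A[n]$ is the discrete set $\Hom(A,A)$. A section $a$ of $A$ is represented by a map $S^n\to K(U)$. The map $(\iota^{\otimes p})^{hC_p}\circ\Delta_p$ sends its homology class to the image of $a^{\otimes p}$ under \eqref{eq:diag}, and $\lambda$ sends this to $a$. Hence $\Theta(\iota)=\iota$, and $\iota$ lifts uniquely to a map of pointed coalgebras
\[
\kappa_A\colon\F\{K\}\to P(A).
\]
The uniqueness of $\lambda$ and $\kappa_A$ has the following consequence.
\begin{itemize}
\item[($*$)] Let $L$ be a t-exact symmetric monoidal functor between two categories of the form $\mathcal P$. Suppose that $L$ takes $A$ to an injective presheaf $A'$, and takes the pointed coalgebra $\F\{K(A,n)\}$ with its fundamental class to $\F\{K(A',n)\}$. Then $L$ takes $\kappa_A$ to $\kappa_{A'}$.
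\end{itemize}

\begin{proposition}\label{prop:AS}
For every injective presheaf $A$, the map $\kappa_A$ is a $\pi_*$-isomorphism.
\end{proposition}
\begin{proof}
\textit{Step 1: $\C$ is a point and $A$ is finite dimensional.} Suppose first that $A=\F$. Then $P(A)$ is a pro-object of perfect complexes, and linear duality identifies the opposite of the category of these with $D(\F)$. The dual of $\cof(A[n])$ is the free $E_\infty$-algebra $S$ on a class $x$ of degree $-n$. By construction $\Theta$ corresponds to a scalar multiple of the Steenrod operation $P^0$. The scalar is $1$, since both operations fix $\iota$. So the dual of $P(A)$ is the pushout of
\[
\F\leftarrow S\xrightarrow{x\mapsto x-P^0x}S.
\]
Mandell's theorem (\cite[\S6]{Ma}, \cite[Theorem 2.2.17]{DAG}) says that the map from this pushout to $C^*(K;\F)$ is an equivalence. This map is the dual of $\kappa_A$. As each $H_j(K)$ is finite dimensional, $\kappa_A$ is a $\pi_*$-isomorphism.

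For a direct sum $A_1\oplus A_2$, the map $\lambda$ can be taken to be the pair formed from $\lambda_1$ and $\lambda_2$. Then $\kappa_{A_1\oplus A_2}\simeq\kappa_{A_1}\otimes\kappa_{A_2}$, and Lemma \ref{lem:tensor} finishes this step.

\textit{Step 2: a universal case.} This step follows the idea of \cite[\S\S4, 7]{BB}. Let $\C^{op}=\mathcal I$ be the category of finite sets and partially defined injections. Let $A_0(I)$ be the vector space with basis $I$. It is a summand of the functor $I\mapsto\F^{\,\mathcal I(I,\{1\})}$, which is injective by the Yoneda lemma. So $A_0$ is injective.

For $i\in I$ let $e_i$ be the partial identity of $I$ with domain $I\setminus\{i\}$. For a functor $G$ from $\mathcal I$ to vector spaces, let $\cross G(I)$ be the image of $\prod_{i\in I}(1-e_i)$ on $G(I)$. This is exact in $G$. The commuting idempotents $e_i$ give decompositions
\[
G(I)=\bigoplus_{J\subset I}\cross G(J),\qquad
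\cross(G\otimes G')(I)=\bigoplus_{J\cup J'=I}\cross G(J)\otimes\cross G'(J').
\]
Say that $G$ has degree $\le d$ if $\cross G(I)=0$ for $|I|>d$. Such functors are closed under subquotients and extensions, and degrees add under tensor products. A functor of degree $\le d$ that vanishes on a set with $d$ elements is zero.

The objects of $\mathcal P$ whose homotopy presheaves all have finite degree thus form a stable symmetric monoidal subcategory $\mathcal P'$. It contains $A_0[n]$. It contains $\F\{K(A_0,n)\}$, because $H_j$ has degree $\le j$ by the K\"unneth formula. Hence the fibre of $\kappa_{A_0}$ is a pro-object $\{N_\alpha\}$ of $\mathcal P'$.

Fix $\alpha$ and $j$. Choose $d$ such that $\pi_jN_\alpha$ has degree $\le d$, and a set $I$ with $d$ elements. By Step 1 and ($*$), applied to evaluation at $I$, some transition map $\pi_jN_\beta\to\pi_jN_\alpha$ vanishes at $I$. Its image has degree $\le d$, so it is zero. Thus $\kappa_{A_0}$ is a $\pi_*$-isomorphism.

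\textit{Step 3: $\C$ is discrete.} Choose a basis $S_U$ of $A(U)$ for each $U$. Apply ($*$) to the functor
\[
L(G)(U)=\colim_{I\subset S_U\text{ finite}}G(I),
\]
which takes $A_0$ to $A$. A t-exact functor preserves $\pi_*$-isomorphisms, so the claim follows from Step 2.

\textit{Step 4: the general case.} Let $u\colon\C_0\to\C$ be the inclusion of the discrete category of objects. The functor $u^*$ is exact and faithful on presheaves of vector spaces, so it detects $\pi_*$-isomorphisms of pro-objects. Apply ($*$) to $u^*$ and use Step 3.
\end{proof}

\subsection{}
We return to the setting of \ref{sub:setting}. A sheaf of $\F$-vector spaces is \emph{admissible} if it is the sheafification of an injective presheaf.

\begin{proposition}\label{prop:maps}
Let $A$ be admissible, $M=f(A)$ and $n\ge1$. There is a map $\lambda_M\colon T(M)\to M$ with the following properties.
\begin{itemize}
\item[(a)] On $\pi_0$ it is the isomorphism $\pi_0T(M)=f\hat H^0(C_p;A^{\otimes p})\cong M$ given by \eqref{eq:tate}.
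\item[(b)] For connective $E\in\Coalg_\Lambda$, composition with the fundamental class induces a natural equivalence of pointed spaces
\[
\Map_{\Coalg_\Lambda}(E,\Lambda\{K(A,n)\})\simeq\Omega^\infty\fib\big(1-\Theta\colon\map(E,M[n])\to\map(E,M[n])\big),
\]
where $\Theta(g)=\lambda_M[n]\circ T(g)\circ\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $A$ be the sheafification of the injective presheaf $A'$. Apply sheafification, and then $f$, to $\kappa_{A'}$. By Proposition \ref{prop:AS} and Lemmas \ref{lem:pro} and \ref{lem:tensor}, the result induces an equivalence on coalgebra maps from $E$. Its target is the fibre of an endomorphism of $\cof(M[n])$. So $\Map_{\Coalg_\Lambda}(E,\Lambda\{K(A,n)\})$ is the fibre of the self-map
\[
g\mapsto g-f(\lambda)\circ(g^{\otimes p})^{hC_p}\circ\Delta_p
\]
of $\Map(E,M[n])$.

Since $E$ is a constant pro-object, only the restriction of $f(\lambda)$ to the homotopy fixed points formed in $D(\Lambda)$ enters this formula. The homotopy orbits of $M[n]^{\otimes p}$ are $(n+1)$-connective. So this restriction factors uniquely through $T(M[n])\simeq T(M)[n]$, which defines $\lambda_M$. The characterization of $\lambda$ by $v_A$ gives (a). Since $T$ is exact, $g\mapsto T(g)$ is a map of spectra, and (b) follows.
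\end{proof}

The formula for $\Theta$ makes sense for any object $Q$ with a map $\delta\colon Q\to T(Q)$, and it is natural in $(Q,\delta)$. In situation (I) it can be made explicit.

\begin{lemma}\label{lem:theta}
In situation \textup{(I)}, let $A$, $M$ and $n$ be as above. Let $Q$ be connective with tame homotopy modules, and let $\delta\colon Q\to T(Q)$ be a map.
\begin{itemize}
\item[(a)] For $g\colon Q\to M[n]$, we have $\pi_n\Theta(g)=\phi_M\circ\varphi^*(\pi_ng)\circ V_n$.
\item[(b)] If $Q$ is discrete, then $\Theta$ acts on $\pi_{n-i}\map(Q,M[n])=\Ext^i_R(Q,M)$ by $g\mapsto\phi_M\circ\varphi^*g\circ V_0$, for every $i$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tame} and Proposition \ref{prop:maps}(a), we have $\pi_0(\lambda_M)\circ\sigma=\phi_M$.

(a) The map $g$ factors through $\tau_{\le n}Q$. By naturality of $\sigma$, the map $\pi_nT(\tau_{\le n}Q)\to\pi_nT(M[n])$ is $\varphi^*(\pi_ng)$ on the summand $j=n$ and zero on the others. This gives the formula.

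(b) For a tame module $N$ there are natural maps
\[
T(N)\leftarrow\tau_{\ge0}T(N)\to\pi_0T(N)\cong\varphi^*N.
\]
All three functors take short exact sequences of tame modules to cofibre sequences, because $\pi_*T$ is exact on tame modules. The syzygies in a free resolution of $Q$ are tame. So $g\in\Ext^i_R(Q,M)$ is a composite of boundary maps of such sequences and a homomorphism of tame modules. It therefore induces a map $\tau_{\ge0}T(Q)\to(\tau_{\ge0}T(M))[i]$ compatible with both $T(g)$ and $\varphi^*g$.

Now $\delta$ lifts to $\tau_{\ge0}T(Q)$, and the composite of this lift with the map to $\varphi^*Q$ is $V_0$. The restriction of $\lambda_M$ to $\tau_{\ge0}T(M)$ factors through $\varphi^*M$, where it is $\phi_M$. The formula follows.
\end{proof}

\section{Proof of Theorem A}\label{sec:A}

\subsection{}
We first reduce to two kinds of objects. This works in both situations (I) and (II).

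\begin{lemma}\label{lem:godement}
Let $W\in D(\X)$ have homotopy sheaves in degrees $[0,m]$. There is a cosimplicial resolution $W\to W^\bullet$ such that
\begin{itemize}
\item[(a)] each $W^j$ is a finite sum of objects $A[i]$, with $A$ admissible and $0\le i\le m$;
\item[(b)] $\Omega^\infty W\to\Omega^\infty W^\bullet$ is both a limit in $\X$ and a homological limit.
\end{itemize}
If $W=A[n]$, then $W^\bullet=A^\bullet[n]$ for a cosimplicial resolution $A\to A^\bullet$ by admissible sheaves.
\end{lemma}
\begin{proof}
Choose a presheaf of complexes $W'$ with homotopy in degrees $[0,m]$ and sheafification $W$. Let $u\colon\C_0\to\C$ be as above. The right adjoint of $u^*$ is given by $(u_*N)(U)=\prod_{U'\to U}N(U')$. It is t-exact and takes families of vector spaces to injective presheaves. Let $W^\bullet$ be the sheafification of $W'^\bullet=(u_*u^*)^{\bullet+1}W'$. A family of complexes of vector spaces is the sum of its shifted homotopy groups, which gives (a) and the last statement.

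The cone $W'\to W'^\bullet$ is split after applying $u^*$. So is the cone $\F\{\Omega^\infty W'\}\to\F\{\Omega^\infty W'^\bullet\}$. Since $u^*$ detects $\pi_*$-isomorphisms and sheafification preserves them, the maps
\[
W\to\{\Tot_rW^\bullet\},\qquad\F\{\Omega^\infty W\}\to\{\Tot_r\F\{\Omega^\infty W^\bullet\}\}
\]
are $\pi_*$-isomorphisms. The second says that we have a homological limit. The first gives the limit in $\X$, by Lemma \ref{lem:pro}(a) for $\Lambda=\F$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that all sheaves of sets are recovered, and that $K(A,n)$ is recovered for $A$ admissible and $n\ge1$. Then $\Omega^\infty W$ is recovered for every connective $W\in D(\X)$. For every $Y\in\X$, the unit $Y\to\rho\Lambda\{Y\}$ is naturally equivalent to $Y\to Y^\wedge_p$.
\end{proposition}
\begin{proof}
If $W$ is truncated, the objects $\Omega^\infty W^j$ of Lemma \ref{lem:godement} are finite products of recovered objects. So $\Omega^\infty W$ is recovered, by part (b) of that lemma and Corollary \ref{cor:limit}. For general $W$, the cone $\Omega^\infty W\to\Omega^\infty\tau_{\le m}W$ is both a limit and a homological limit. So $\Omega^\infty W$ is again recovered.

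Let $Y^\bullet=(\Omega^\infty\F\{-\})^{\bullet+1}(Y)$. The cone $Y\to Y^\bullet$ is split after applying $\F\{-\}$, and each $Y^j$ is recovered. Hence there are natural equivalences under $Y$,
\[
\rho\Lambda\{Y\}\xrightarrow{\ \simeq\ }\Tot\rho\Lambda\{Y^\bullet\}\xleftarrow{\ \simeq\ }\Tot Y^\bullet=Y^\wedge_p.\qedhere
\]
\end{proof}

\subsection{}
We now work in situation (I).

\begin{lemma}\label{lem:chainsalg}
For every $Y\in\X$ the coalgebra $R\{Y\}$ is algebraic. On $\pi_nR\{Y\}=\RH(H_nY)$, the operator $V_n$ is inverse to the structure map $\phi$ given by the Riemann--Hilbert correspondence.
\end{lemma}
\begin{proof}
The homotopy modules are tame by Lemma \ref{lem:tame}. It remains to show that $\phi\circ V_n=1$.

Let $n=0$ and $B=H_0(Y)=\F\{\pi_0Y\}$. The comultiplication of $B$ satisfies $v_B\circ\Delta_p=1$, as one checks on the generators. By Lemma \ref{lem:tame}, $\phi\circ V_0=\RH(v_B\circ\Delta_p)=1$.

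Let $n\ge1$. Regard $Y$ as a presheaf and embed its $n$-th homology presheaf in an injective presheaf. After sheafifying we obtain a map $k\colon Y\to K(A,n)$ which is injective on $H_n$, with $A$ admissible. The associated map $g\colon R\{Y\}\to\RH(A)[n]$ satisfies $\Theta(g)\simeq g$ by Proposition \ref{prop:maps}. The map $\pi_ng$ is an injection of Frobenius modules. So Lemma \ref{lem:theta}(a) gives $\pi_ng=\pi_ng\circ\phi\circ V_n$, and hence $\phi\circ V_n=1$.
\end{proof}

We verify the two hypotheses of Proposition \ref{prop:reduction}.

Let $Y$ be a sheaf of sets and $U\in\C$. The objects $R\{U\}$, $R\{Y\}$ and their tensor powers are discrete. So $\rho R\{Y\}(U)$ is the set of maps of ordinary coalgebras $R\{U\}\to R\{Y\}$. Such a map commutes with $V_0$, so it is a map of Frobenius modules by Lemma \ref{lem:chainsalg}. By Theorem \ref{thm:BL} it comes from a unique map of sheaves of coalgebras $\F\{U\}\to\F\{Y\}$. This is a group-like section of $\F\{Y\}$ over $U$, and the group-like sections are exactly the sections of $Y$. Thus $Y$ is recovered.

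Let $A$ be admissible, $M=\RH(A)$ and $K=K(A,n)$ with $n\ge1$. Let $\mathcal E^i$ be the sheafification of $U\mapsto\Ext^i_R(R\{U\},M)$. Take $B=\F\{U\}$ in \eqref{eq:les} and sheafify in $U$. The presheaves $H^i(-,A)$ sheafify to zero for $i>0$. Hence $1-\Phi$ is bijective on $\mathcal E^i$ for $i>0$, and the sequence
\[
0\to A\xrightarrow{\RH}\mathcal E^0\xrightarrow{1-\Phi}\mathcal E^0\to0
\]
is exact. By Lemmas \ref{lem:theta}(b) and \ref{lem:chainsalg}, we have $\Theta=\Phi$ on each $\mathcal E^i$. Proposition \ref{prop:maps} now shows that $\rho R\{K\}$ is connected with a single homotopy sheaf, namely $A$ in degree $n$. The unit $K\to\rho R\{K\}$ induces the identity on it. Thus $K$ is recovered.

Proposition \ref{prop:reduction} gives $\rho R\{Y\}\simeq Y^\wedge_p$ for all $Y$. Theorem A follows by adjunction. \qed

\section{Proof of Theorem B}\label{sec:B}

Throughout this section we are in situation (I). By Theorem A, a sheaf is recovered if and only if it is $p$-complete.

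\subsection{}
We begin with (i). Sheaves of sets are recovered and their chains are algebraic, so only essential surjectivity remains.

Let $E$ be an algebraic coalgebra concentrated in degree $0$, and write $(E,V_0^{-1})=\RH(B)$. The tensor powers of $E$ are discrete, so $E$ is an ordinary cocommutative coalgebra. The product in Tate cohomology takes $x^{\otimes p}\otimes y^{\otimes p}$ to $(x\otimes y)^{\otimes p}$. Hence the operator $V_0$ of $E\otimes E$ is $V_0\otimes V_0$. The counit and comultiplication are maps of coalgebras, so they commute with $V_0$. By Theorem \ref{thm:BL}, $E=\RH(B)$ for a sheaf $B$ of cocommutative $\F$-coalgebras. By Lemma \ref{lem:tame}, $v_B\circ\Delta_p=1$.

A stalk of $B$ is the union of its finite dimensional subcoalgebras \cite{Sw}. In the dual algebra of such a subcoalgebra we have $\xi^p=\xi\circ v\circ\Delta_p=\xi$, so this algebra is a product of copies of $\F$. Thus the group-like elements form a basis of each stalk. If $Y\subset B$ is the sheaf of group-like sections, then $B=\F\{Y\}$ and $E=R\{Y\}$. This proves (i).

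\subsection{}
Part (ii) needs a convergence result, because limits of towers of sheaves are not computed on stalks. A \emph{$p$-tower} is a tower $(Y_s)$ of simply connected objects of $\X$ such that
\begin{itemize}
\item the homotopy sheaves of $Y_s$ are $p$-power torsion, and $\pi_2Y_s$ is killed by a power of $p$ depending on $s$;
\item for each $j$, the pro-sheaf $\{H_j(Y_s)\}$ is isomorphic to a constant one.
\end{itemize}

We use the Serre spectral sequence in the following form. Let $Z\to Y\to B$ be a fibre sequence with $B$ pointed and connected. The Postnikov filtration of the fibrewise chains induces a natural filtration of $\F\{Y\}$. Its $b$-th stage is $b$-connective. Its $b$-th graded piece is $\F\{B\}\otimes H_b(Z)[b]$ whenever $\pi_1B$ acts trivially on $H_b(Z)$. This gives:
\begin{itemize}
\item[(S)] Consider a map between two towers of such fibre sequences, in which the actions on $H_b(Z)$ are trivial for $b\le N$. If it is a pro-isomorphism on $H_*(B)$ and on $H_b(Z)$ for $b\le N$, then it is a pro-isomorphism on $H_j(Y)$ for $j\le N$.
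\end{itemize}

\begin{proposition}\label{prop:convergence}
If $(Y_s)$ is a $p$-tower and $Y=\lim Y_s$, then $Y\to Y_s$ is a homological limit.
\end{proposition}
\begin{proof}
\textit{Step 1: connectivity of the limit.} Suppose that the $Y_s$ are $m$-connective, $m\ge2$, and let $U\in\C$. By \eqref{eq:cd}, the Postnikov tower of $Y_s$ converges, and the space $Y_s(U)$ is $(m-1)$-connective with $\pi_{m-1}=H^1(U,\pi_mY_s)$. So $Y(U)$ is nonempty and $(m-2)$-connective.

We claim that $Y(U)$ is connected also when $m=2$. Put $G_s=\pi_2Y_s$. The tower $G_s/p=H_2(Y_s)$ is Mittag-Leffler, meaning that the images in each term stabilize. This property passes to quotients and extensions, so it holds for $G_s/p^e$ for every $e$. If $p^eG_s=0$, the maps $G_t\to G_s$ factor through $G_t/p^e$. Hence $(G_s)$ is Mittag-Leffler. The functor $H^1(U,-)$ is right exact on $p$-power torsion sheaves, so $\lim^1H^1(U,G_s)=0$. This proves the claim. We choose a global section of $Y$ as base point.

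\textit{Step 2: the linear case.} Let $L_s$ be the sheaf of reduced integral chains of $Y_s$, and let $B_s=\Omega^\infty L_s$. The homotopy sheaves of $L_s$ are $p$-power torsion by Serre's theory, applied on stalks, and $\pi_2L_s=G_s$. The argument of Step 1 shows that $L=\lim L_s$ is $1$-connective. We claim that $B=\Omega^\infty L=\lim B_s$ is a homological limit.

By \eqref{eq:cd} there are natural exact sequences
\[
0\to H^1(U,\tilde H_{j+1}Y_s)\to\pi_j\big((L_s/p)(U)\big)\to H^0(U,\tilde H_jY_s)\to0.
\]
The outer terms are pro-constant as presheaves in $U$, and so is the middle term. Since $L/p=\lim L_s/p$, passing to the limit and sheafifying shows that $\pi_j(L/p)\to\{\pi_j(L_s/p)\}$ is a pro-isomorphism. Let $N_s$ be the cofibre of $L\to L_s$. It is $2$-connective, and $\{\pi_*(N_s/p)\}=0$. So multiplication by $p$ is an automorphism of each pro-sheaf $\{\pi_jN_s\}$.

It follows that multiplication by $p$ induces an automorphism of the pro-sheaf $\{H_i(K(\pi_jN_s,j))\}$. For $i>0$ this automorphism is also nilpotent. Indeed, let $J$ be the augmentation ideal in the homology Hopf algebra of an Eilenberg--MacLane space. Multiplication by $p$ induces a ring map which takes $J$ into $J^2$. So multiplication by $p^r$ kills $H_i$ for $0<i<2^r$.

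Hence $\{\tilde H_*(K(\pi_jN_s,j))\}=0$. By (S) and induction over the Postnikov tower, $\{\tilde H_*(\Omega^\infty N_s)\}=0$. Now apply (S) to the map from $B\to B\to\ast$ to the fibre sequences $B\to B_s\to\Omega^\infty N_s$. This proves the claim. In particular, $\{H_j(B_s)\}$ is pro-constant.

\textit{Step 3: induction.} Fix $N$. We show by descending induction on $m$ that, for every $m$-connective $p$-tower, $H_j(Y)\to\{H_j(Y_s)\}$ is a pro-isomorphism for $j\le N$. For $m\ge N+3$ the reduced homology of both sides vanishes in these degrees, by Step 1.

For the inductive step let $Z_s$ be the fibre of the Hurewicz map $Y_s\to B_s$. This map is bijective on $\pi_m$ and surjective on $\pi_{m+1}$, so $Z_s$ is $(m+1)$-connective. Its homotopy sheaves are $p$-power torsion. By Lemma \ref{lem:EM}, $H_j(Z_s)$ is a homotopy sheaf of a fixed finite limit of objects $\F\{Y_s\times B_s^{\times i}\}$. These have pro-constant homotopy sheaves. Constant pro-objects of an abelian category are closed under kernels, cokernels and extensions, so $\{H_j(Z_s)\}$ is pro-constant. Thus $(Z_s)$ is a $p$-tower.

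Put $Z=\lim Z_s$. By induction, $H_b(Z)\to\{H_b(Z_s)\}$ is a pro-isomorphism for $b\le N$. In particular $H_b(Z)\to H_b(Z_s)$ is injective for large $s$. Since $B_s$ is simply connected, $\pi_1B$ acts trivially on $H_b(Z)$ for $b\le N$. The base $B$ is connected. So Step 2 and (S) apply to the map from $Z\to Y\to B$ to $Z_s\to Y_s\to B_s$. This completes the induction.
\end{proof}

\subsection{}
Fix a simply connected algebraic coalgebra $E$. An \emph{approximation} of $E$ is a coalgebra map $g\colon E\to R\{Y\}$, where $Y$ is simply connected and $p$-complete, and each homotopy sheaf of $Y$ is killed by a power of $p$. The counit $E\to R\{\ast\}$ is an example. A \emph{refinement} of $(Y,g)$ is an approximation $(Y',g')$ with a map $Y'\to Y$ and a homotopy from the composite $E\to R\{Y'\}\to R\{Y\}$ to $g$.

Let $Q(Y)\in D(R)$ be the cofibre of $g$. It is $2$-connective. Since $T$ is exact, it inherits a map $\delta\colon Q(Y)\to TQ(Y)$. The maps $\pi_ng$ commute with $V_n$, so their kernels and cokernels are algebraic Frobenius modules. These are tame by Lemma \ref{lem:tame}, and hence so is $\pi_nQ(Y)$. Thus $V_n$ is defined on $\pi_nQ(Y)$. By the long exact sequence it is bijective, and $(\pi_nQ(Y),V_n^{-1})$ is algebraic.

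\begin{lemma}\label{lem:refine}
For every $n$, each approximation $Y$ has a refinement $Y'$ such that $\pi_jQ(Y')\to\pi_jQ(Y)$ is zero for all $j\le n$.
\end{lemma}
\begin{proof}
We use induction on $n$. There is nothing to prove for $n\le1$, so let $n\ge2$. Choose a tower of refinements $Y=Y_0\leftarrow Y_1\leftarrow\cdots$ whose transition maps vanish on $\pi_jQ(Y_s)$ for $j<n$. For $n=2$ take the constant tower. Put $Q_s=Q(Y_s)$. The pro-object $\{\tau_{<n}Q_s\}$ is zero. So for every $R$-module $M$ we have
\begin{equation}\label{eq:discrete}
\colim_s\Map(Q_s,M[n])\simeq\colim_s\Hom_R(\pi_nQ_s,M).
\end{equation}

For a sheaf $A$ of $\F$-vector spaces, let $\mathcal H(Y_s,A)$ be the fibre of
\[
\Map_{\Coalg_R}(R\{Y_s\},R\{K(A,n)\})\to\Map_{\Coalg_R}(E,R\{K(A,n)\})
\]
over the constant map. The fundamental class gives a map $\mathcal H(Y_s,A)\to\Map(Q_s,\RH(A)[n])$. We claim that, under \eqref{eq:discrete}, it induces an equivalence
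\begin{equation}\label{eq:relative}
\colim_s\mathcal H(Y_s,A)\simeq\colim_s\Hom_{R[F]}(\pi_nQ_s,\RH A).
\end{equation}

If $A$ is admissible, then $\mathcal H(Y_s,A)$ is the fibre of $1-\Theta$ on $\Map(Q_s,\RH(A)[n])$, by Proposition \ref{prop:maps}. In particular it is $n$-truncated. By Lemma \ref{lem:theta}(a), the fixed points of $\Theta$ on the set \eqref{eq:discrete} are the maps of Frobenius modules. This gives \eqref{eq:relative}.

For general $A$, take the resolution $A\to A^\bullet$ of Lemma \ref{lem:godement}. Corollary \ref{cor:limit} gives $\mathcal H(Y_s,A)\simeq\Tot\mathcal H(Y_s,A^\bullet)$. Totalizations of $n$-truncated spaces commute with filtered colimits. So the left side of \eqref{eq:relative} is the equalizer of the two maps from its value at $A^0$ to its value at $A^1$. The same holds for the right side, by exactness of $\RH$. This proves the claim.

Now take $A=\Sol(\pi_nQ_0)$, so that $\RH(A)=\pi_nQ_0$. By \eqref{eq:relative}, for some $s\ge1$ there is a point $h\in\mathcal H(Y_s,A)$ which induces the transition map $\pi_nQ_s\to\pi_nQ_0$. Since $K(A,n)$ is recovered, $h$ consists of a map $k\colon Y_s\to K(A,n)$ and a nullhomotopy of the coalgebra map $E\to R\{Y_s\}\to R\{K(A,n)\}$. Let $Y'$ be the fibre of $k$. By Lemma \ref{lem:EM}, $Y'$ is $p$-complete and the nullhomotopy determines a lift $g'\colon E\to R\{Y'\}$.

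Each homotopy sheaf of $Y'$ is killed by a power of $p$. If $n\ge3$, then $Y'$ is clearly simply connected. If $n=2$, then $Y_s=Y$, and $\pi_2R\{Y\}\to\pi_2Q_0$ is surjective because $\pi_1E=0$. So $\pi_2Y\to H_2(Y)\to A$ is surjective, and again $Y'$ is simply connected. Thus $(Y',g')$ is a refinement.

By construction, the nullhomotopy in $h$ is the restriction along $g'$ of the canonical nullhomotopy of $k|_{Y'}$. So the image of $h$ in $\mathcal H(Y',A)$ lies in the component of the base point. Therefore the composite $\pi_nQ(Y')\to\pi_nQ_s\to\pi_nQ_0$ is zero. In lower degrees the composite is zero because $s\ge1$.
\end{proof}

We can now prove (ii). Starting from the point, Lemma \ref{lem:refine} gives a tower of approximations $Y_s$ with $\{\pi_jQ(Y_s)\}=0$ for all $j$. Then $E\to\{R\{Y_s\}\}$ is a $\pi_*$-isomorphism. Applying $\Sol$ shows that $\{H_j(Y_s)\}$ is pro-constant, so $(Y_s)$ is a $p$-tower. Put $Y=\lim Y_s$. For every connective coalgebra $C$ there are natural equivalences
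\[
\Map_{\Coalg_R}(C,E)\simeq\lim_s\Map_{\Coalg_R}(C,R\{Y_s\})\simeq\Map_{\Coalg_R}(C,R\{Y\}).
\]
The first comes from Lemmas \ref{lem:pro} and \ref{lem:tensor}. The second comes from Proposition \ref{prop:convergence} and Corollary \ref{cor:limit}. Hence $E\simeq R\{Y\}$, and $Y$ is homologically simply connected. Moreover $\rho R\{Y\}\simeq\lim Y_s=Y$, so $Y$ is $p$-complete. By a triangle identity, the counit $R\{\rho E\}\to E$ is an equivalence.

Conversely, let $X$ be homologically simply connected. Then $R\{X\}$ is simply connected and algebraic by Lemma \ref{lem:chainsalg}, so the counit at $R\{X\}$ is an equivalence. Hence $R\{-\}$ inverts the unit $X\to\rho R\{X\}\simeq X^\wedge_p$. As $\RH$ is conservative, this map is an isomorphism on homology sheaves. Every object in the image of $\rho$ is $\F$-local, because $R\{-\}$ inverts homology isomorphisms. So $X\to X^\wedge_p$ is the $\F$-localization, and it is an equivalence exactly when $X$ is $\F$-local. Thus $R\{-\}$ and $\rho$ restrict to the inverse equivalences claimed in (ii). \qed

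\begin{remark}
The homological formulation of (ii) is needed, since completion does not preserve simple connectivity of sheaves. Let $R=\F$ and let $Y$ be the constant sheaf $K(\Z,2)$. The cone $Y\to K(\Z/p^r,2)$ is a homological limit, so $Y^\wedge_p=\lim_rK(\Z/p^r,2)$. Its sections over a finite field have fundamental group $H^1(\hat\Z,\Z_p)=\Z_p$, and a field extension acts by its degree. So $\pi_1(Y^\wedge_p)$ has stalk $\mathbb Q_p$.
\end{remark}

\section{Proof of Theorem C}\label{sec:C}

\subsection{}
We work in situation (II). Let $A$ be admissible, $M=A\otimes\cR$ and $n\ge1$. The sheaf of spectra $U\mapsto\map(\cR\{U\},M[n])$ has a single homotopy sheaf, namely $M$ in degree $n$. The operator $\Theta$ sends a local section $x$ of $M$ to $\pi_0(\lambda_M)(x^{\otimes p})$. It is additive, and it sends $a\otimes r$ to $a\otimes r^p$ by Proposition \ref{prop:maps}(a). So $\Theta=1\otimes\varphi$. By Proposition \ref{prop:maps}(b), the only homotopy sheaves of $\rho\cR\{K(A,n)\}$ are
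\begin{equation}\label{eq:two}
\pi_n=A\otimes\ker(1-\varphi),\qquad\pi_{n-1}=A\otimes\coker(1-\varphi).
\end{equation}
On $\pi_n$ the unit is induced by $\F\to\ker(1-\varphi)$.

Assume (a). Then $K(A,n)$ is recovered by \eqref{eq:two}. Let $Y$ be a sheaf of sets. As in section \ref{sec:A}, $\rho\cR\{Y\}$ is the sheaf of group-like sections of $\cR\{Y\}=\F\{Y\}\otimes\cR$. Such a section $x$ satisfies $\Delta_px=x^{\otimes p}$. Applying $v\otimes1$ gives $x=(1\otimes\varphi)x$. By (a), $x$ is a section of $\F\{Y\}$. It is group-like, so it is a section of $Y$. Thus $Y$ is recovered. Proposition \ref{prop:reduction} now gives (b) and the last assertion of the theorem.

Assume (b). Choose an admissible sheaf $A$ containing $\F$. The sheaf $K(A,1)=\Omega^\infty A[1]$ is $p$-complete, because its cosimplicial resolution is split. So it is recovered. By \eqref{eq:two}, the sequence in (a) becomes exact after tensoring with $A$. The functor $A\otimes-$ is exact, and every sheaf $G$ embeds in $A\otimes G$. Hence (a) holds. \qed

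\subsection{}
Condition (a) holds for the sheafification of any presheaf of separably closed fields of characteristic $p$. It also holds for the structure sheaf on the \'etale site of an $\F$-scheme. The second example describes the maps between ordinary chain coalgebras over a ring that need not be perfect. For a field, it is the homotopy coherent analogue of Goerss' description of the derived unit by Galois fixed points.

\begin{corollary}
Let $R$ be any commutative $\F$-algebra. Let $X$ and $Y$ be spaces, and let $\underline Y$ be the constant \'etale sheaf on $\Spec R$ with value $Y$. Then
\[
\Map_{\Coalg_R}\big(C_*(X;R),C_*(Y;R)\big)\simeq\Map\big(X,\Gamma(\Spec R,\underline Y^\wedge_p)\big).
\]
\end{corollary}
\begin{proof}
The \'etale site is unchanged by perfection, so \eqref{eq:cd} holds and Postnikov towers converge. By \'etale descent, the symmetric monoidal functor from $D(R)$ to the derived $\infty$-category of \'etale $\mathcal O$-modules is fully faithful. It is therefore fully faithful on coalgebras. It takes $C_*(Y;R)$ to $\mathcal O\{\underline Y\}$. Apply Theorem C with $\cR=\mathcal O$.
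\end{proof}

\end{document}
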